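# Strong and super-strong equivalence of consecutive patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture of Dwyer and Elizalde that two strongly c-Wilf equivalent consecutive patterns are, up to reversal, super-strongly c-Wilf equivalent. There are counterexamples of every length $m\geqslant 51$. Moreover, one strong class can contain exponentially many super-strong classes, and this remains true if the patterns are required to agree on all prescribed sets of at most $K$ occurrences, for any fixed $K$. The proofs rest on a product formula for the refined cluster numbers of a family of patterns with periodic ends.

**MSC 2020:** 05A05, 05A15, 06A07.

## 1. Introduction

A basic problem in the theory of consecutive patterns is to decide which patterns have the same enumeration [EN1]. Let $\pi\in S_m$ and $\sigma\in S_n$. We say that $\pi$ *occurs* in $\sigma$ at position $i$ if $\sigma_i\cdots\sigma_{i+m-1}$ is order isomorphic to $\pi$, and we write $\operatorname{Em}(\pi,\sigma)$ for the set of such positions. Put

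$$a^\pi_{n,S}=\#\{\sigma\in S_n:\operatorname{Em}(\pi,\sigma)=S\},\qquad b^\pi_{n,S}=\#\{\sigma\in S_n:\operatorname{Em}(\pi,\sigma)\supseteq S\}.$$

Two patterns are *strongly c-Wilf equivalent* if their numbers of occurrences have the same distribution on $S_n$ for every $n$. They are *super-strongly c-Wilf equivalent* if they have the same numbers $a_{n,S}$ for all $n$ and $S$. We omit the words "c-Wilf" from now on.

The second relation was introduced by Dwyer and Elizalde [DE]. Every pattern $\pi$ is strongly equivalent to its reversal $\pi^R$, but it need not be super-strongly equivalent to it, as the pattern $1423$ shows. They conjectured that this is the only difference between the two relations.

**Conjecture** (Dwyer–Elizalde). *If $\pi$ and $\tau$ are strongly equivalent, then $\pi$ is super-strongly equivalent to $\tau$ or to $\tau^R$.*

There was good evidence for this. It is proved in [DE] that the two relations coincide for non-overlapping patterns. It is also proved there that the sufficient condition for strong equivalence found by Khoroshkin–Shapiro [KS] and Nakamura [N] implies super-strong equivalence. Necessary conditions, in terms of the first and last entries, were obtained in [DE] and by Lee and Sah [LS]. To our knowledge, the conjecture has remained open. We prove the following.

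**Theorem.** *The conjecture fails in every length $m\geqslant 51$. Moreover, let $K\geqslant 3$, $r\geqslant 2$ and $m\geqslant(4K+8)(2r+3)+3$. Then there are $\binom{r}{\lfloor r/2\rfloor}$ patterns of length $m$ such that:*

1. *they are all strongly equivalent;*
2. *they have the same numbers $b_{n,S}$ for all $n$ and all $S$ with $|S|\leqslant K$;*
3. *none of them is super-strongly equivalent to another, or to the reversal, complement or reverse-complement of another.*

For fixed $K$, the number of these patterns grows exponentially with $m$. By (2), the conjecture cannot be repaired by also comparing occurrences at a bounded number of prescribed positions. All our patterns begin with $1$ and end with $m$.

We use the cluster method of Goulden and Jackson [GJ], together with the description of cluster numbers by linear extensions due to Elizalde and Noy [EN2]. Dotsenko and Khoroshkin [DK] give a homological account of this method and relate it to the chains of Anick [A]. The new ingredient is a family of patterns whose cluster posets become totally ordered once a single letter is removed from each occurrence. The removed letters can be put back independently, and the number of places available to each is computed by following nested intervals along the cluster.

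Section 2 collects the facts about clusters that we need. In Section 3 we define the patterns and prove the product formula. Section 4 contains the counterexamples, and Section 5 gives a probabilistic consequence. Throughout, $[r]=\{1,\dots,r\}$, and a factor of a word is a subword of consecutive letters.

## 2. Recollections

### 2.1. Overlaps and clusters

Let $\pi\in S_m$. An integer $\ell$ with $1\leqslant\ell<m$ is an *overlap* of $\pi$ if the first $\ell$ entries of $\pi$ are order isomorphic to the last $\ell$. The *shift* of this overlap is $m-\ell$.

A *type* is a word $\lambda=(\ell_1,\dots,\ell_{k-1})$ in the overlaps, possibly empty. Its *total shift* $\|\lambda\|$ is the sum of the shifts of its letters. It determines positions $i_1=1$ and $i_{j+1}=i_j+m-\ell_j$. The *refined cluster numbers* and the *cluster numbers* of $\pi$ are

$$N_\pi(\lambda)=b^\pi_{m+\|\lambda\|,\{i_1,\dots,i_k\}},\qquad c^\pi_{n,k}=\sum_\lambda N_\pi(\lambda),$$

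where the sum runs over the types with $k-1$ letters and total shift $n-m$.

Take $k$ copies of the word $\pi$, each ordered by value, and identify the last $\ell_j$ letters of copy $j$ with the first $\ell_j$ letters of copy $j+1$. Then $N_\pi(\lambda)$ is the number of total orders on the resulting set which extend the order of each copy.

**Lemma 2.1** ([GJ], [DE]). *Let $\pi,\tau\in S_m$ have the same overlaps.*

1. *If $c^\pi_{n,k}=c^\tau_{n,k}$ for all $n$ and $k$, then $\pi$ and $\tau$ are strongly equivalent.*
2. *If $N_\pi$ and $N_\tau$ agree on types with fewer than $K$ letters, then $b^\pi_{n,S}=b^\tau_{n,S}$ whenever $|S|\leqslant K$.*
3. *If $\pi$ and $\tau$ are super-strongly equivalent, then $N_\pi=N_\tau$.*

*Proof.* Split $S\subseteq[n-m+1]$ into maximal runs in which successive elements differ by less than $m$. The occurrences prescribed by the $j$th run cover an interval, say of length $n_j$, and these intervals are disjoint. If a difference inside a run is not the shift of an overlap, then $b^\pi_{n,S}=0$. Otherwise the $j$th run has a type $\lambda_j$. A uniformly random permutation induces independent uniform orders on disjoint intervals, so

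$$b^\pi_{n,S}=n!\prod_j\frac{N_\pi(\lambda_j)}{n_j!}.$$

This gives (2). Summing first over the runs that cover given intervals, we also see that the cluster numbers determine

$$\sum_S b^\pi_{n,S}\,y^{|S|}=\sum_{\sigma\in S_n}(1+y)^{|\operatorname{Em}(\pi,\sigma)|},$$

which gives (1). Finally, (3) follows from $b_{n,S}=\sum_{T\supseteq S}a_{n,T}$. ∎

Complementing both $\pi$ and $\sigma$ preserves the set of occurrences, so a pattern is super-strongly equivalent to its complement. Reversing both gives

$$N_{\pi^R}(\lambda)=N_\pi(\lambda^R),\tag{1}$$

where $\lambda^R$ is the word $\lambda$ read backwards.

### 2.2. Marking factors

We will compare cluster numbers by applying the marking argument of [GJ] to the types themselves. For a set $W$ of non-empty types, let $\nu_W(\lambda)$ be the number of occurrences of elements of $W$ as factors of $\lambda$. Call $W$ *separated* if distinct occurrences of its elements, in any word, are disjoint.

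**Lemma 2.2.** *Let $\pi,\tau\in S_m$ have the same overlaps. Let $W$ and $W'$ be separated sets of types, with a bijection $w\mapsto w'$ between them that preserves length and total shift. Suppose that*

$$N_\pi(\lambda)=N_0(\lambda)\,\kappa^{\nu_W(\lambda)},\qquad N_\tau(\lambda)=N_0(\lambda)\,\kappa^{\nu_{W'}(\lambda)}$$

*for a constant $\kappa$ and a function $N_0$ which does not change when a factor $w\in W$ is replaced by $w'$. Then $\pi$ and $\tau$ are strongly equivalent.*

*Proof.* Expand $\kappa^\nu=(1+(\kappa-1))^\nu$. This writes $c^\pi_{n,k}$ as a sum over types $\lambda$ with some marked occurrences of elements of $W$, where a type with $h$ marks has weight $N_0(\lambda)(\kappa-1)^h$.

The marked factors are disjoint, so we may replace each marked $w$ by a marked $w'$. This is a bijection onto the types with marked occurrences of elements of $W'$. It preserves weight, length and total shift. Hence the cluster numbers agree, and Lemma 2.1 applies. ∎

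## 3. The refined cluster numbers of a family of patterns

### 3.1. Admissible orders

Fix an even integer $P\geqslant 4$, a positive multiple $L$ of $P$, and an integer $e\geqslant 0$. Consider the $m=2L+3+e$ letters

$$p_0,\dots,p_L,\qquad q_0,\dots,q_L,\qquad f_1,\dots,f_e,\qquad v.$$

The letters $f_i$ serve only to adjust the length. A total order on these letters is *admissible* if the following conditions hold, where $0\leqslant g<L$.

- **A1.** We have $p_0<\dots<p_L<f_1<\dots<f_e<v$ and $q_0<\dots<q_L$. The least letter is $p_0$ and the greatest is $q_L$.
- **A2.** If $g$ is even, no letter lies between $p_g$ and $p_{g+1}$.
- **A3.** If $g$ is odd, no letter other than $v$ lies between $q_g$ and $q_{g+1}$.
- **A4.** There is an odd $s<L-1$ with $p_L<q_s<v<q_{s+1}$.

Given letters $x_0,\dots,x_L$, let $Z(x)$ be the word obtained from $x_0x_1\cdots x_L$ by interchanging $x_{Pi+1}$ and $x_{Pi+2}$ for each $0\leqslant i<L/P$. The *pattern of an admissible order* is the permutation $\pi\in S_m$ which is order isomorphic to

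$$Z(p)\,f_1\cdots f_e\,v\,Z(q).$$

**Lemma 3.1.** *The overlaps of $\pi$ are $2$ and the numbers $L+1-Pd$ with $0\leqslant d\leqslant L/P$.*

*Proof.* Record ascents by $U$ and descents by $D$, and put $X=UDU^{P-2}$. The word of ascents and descents of $\pi$ is

$$X^{L/P}\,U^{e+1}D\,X^{L/P}.$$

It contains the factor $DUD$ exactly once, starting at the displayed $D$. If $\ell$ is an overlap, then the prefix and the suffix of this word of length $\ell-1$ are equal.

If $\ell-1>L$, the suffix contains $DUD$. The prefix then supplies an occurrence of $DUD$ further to the left, which is impossible. If $2\leqslant\ell-1\leqslant L$, the suffix is a suffix of $X^{L/P}$ that begins with $UD$, so $P$ divides $\ell-1$. This leaves only the listed values.

Conversely, $2$ is an overlap because $\pi$ begins and ends with an ascent. The other values are overlaps by the periodicity in the definition of $Z$. ∎

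From now on we label the overlap $L+1-Pd$ by $d$ and the overlap $2$ by the symbol $*$, and we write types as words in these labels. The shift of the label $d$ is $m-L-1+Pd$. With superscripts indicating the copy, the identifications between successive copies in a cluster are

$$q^{\,i}_{g+Pd}=p^{\,i+1}_g\quad(0\leqslant g\leqslant L-Pd)\qquad\text{for the label }d,\tag{2}$$

$$q^{\,i}_{L-1}=p^{\,i+1}_0,\quad q^{\,i}_L=p^{\,i+1}_2\qquad\text{for the label }*.\tag{3}$$

Every overlap is less than $m/2$, so copies which are not successive are disjoint.

### 3.2. Rigidity of clusters

Fix a type $(d_1,\dots,d_{k-1})$. Let $E_i$ be the $i$th copy with the letter $v^i$ removed, and let $B_i=E_1\cup\dots\cup E_i$. By an *odd gap of copy $i$* we mean the open interval between $q^i_g$ and $q^i_{g+1}$ for an odd $g$.

**Lemma 3.2.** *There is exactly one total order on $B_i$ extending those of $E_1,\dots,E_i$. It has the following properties.*

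1. *Its greatest element is $q^i_L$.*
2. *The odd gaps of copy $i$ contain no element of $B_i$.*
3. *If $i>1$, each element of $B_i\smallsetminus B_{i-1}$ lies in an odd gap of copy $i-1$ or above $q^{i-1}_L$.*

*Proof.* For $i=1$ this follows from A1 and A3. Assume the statement for $i$, and let $I=B_i\cap E_{i+1}$ be the set of identified letters. The two orders agree on $I$, and $I$ cuts each of $B_i\smallsetminus I$ and $E_{i+1}\smallsetminus I$ into $|I|+1$ intervals. A common extension is obtained by shuffling each pair of corresponding intervals. We claim that one member of each pair is empty, so that there is exactly one extension.

The interval below $I$ is empty in $E_{i+1}$, since $p^{i+1}_0\in I$. The interval above $I$ is empty in $B_i$, since $q^i_L\in I$.

Suppose that $d_i\neq *$. By (2), the remaining intervals have endpoints $p^{i+1}_g=q^i_{g+Pd_i}$ and $p^{i+1}_{g+1}=q^i_{g+Pd_i+1}$. For even $g$ this interval is empty in $E_{i+1}$, by A2. For odd $g$ it is an odd gap of copy $i$, because $P$ is even, and so it is empty in $B_i$. If $d_i=*$, then by (3) the only remaining interval is the odd gap between $q^i_{L-1}$ and $q^i_L$, which is again empty in $B_i$.

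This proves the claim, and also properties (1) and (3) for $i+1$. Now let $g$ be odd. The letters $q^{i+1}_g$ and $q^{i+1}_{g+1}$ are adjacent in $E_{i+1}$ and do not belong to $I$, so they lie in one interval of $E_{i+1}\smallsetminus I$. By the claim, the corresponding interval of $B_i\smallsetminus I$ is empty. Hence they remain adjacent in $B_{i+1}$, which proves property (2). ∎

### 3.3. The product formula

For odd $t$ with $0<t<L$, let $G_t$ be the set of letters between $p_t$ and $p_{t+1}$ in the admissible order. Put $G_t=\varnothing$ for $t<0$. By A1 and A4, the set $G_t$ consists of letters $q_h$ with $h<s$.

For an odd $g$ with $0<g\leqslant s$ and a type $\lambda$, we define $F(g;\lambda)$ recursively. It is zero if $\lambda$ is empty or begins with $*$. Otherwise,

$$F(g;\,d\lambda')=|G_{g-Pd}|+\sum_{\substack{h\text{ odd}\\ q_h\in G_{g-Pd}}}F(h;\lambda').\tag{4}$$

**Proposition 3.3.** *The pattern $\pi$ of an admissible order satisfies*

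$$N_\pi(d_1,\dots,d_{k-1})=\prod_{i=1}^{k-1}\bigl(1+F(s;\,d_i,\dots,d_{k-1})\bigr).$$

*Proof.* We first observe that for $j\leqslant k$, every element of $B_k\smallsetminus B_j$ lies in an odd gap of copy $j$ or above $q^j_L$. For the elements of $B_{j+1}\smallsetminus B_j$ this is Lemma 3.2(3). For later ones, note that the endpoints of an odd gap of copy $j+1$ are adjacent in $B_{j+1}$ and do not belong to $B_j$. Such a gap is therefore contained in an odd gap of copy $j$ or lies above $q^j_L$. Since also $q^{j+1}_L>q^j_L$, the observation follows by descending induction on $j$.

Next we show that, for odd $g\leqslant s$, exactly $F(g;d_i,\dots,d_{k-1})$ elements of $B_k$ lie between $q^i_g$ and $q^i_{g+1}$. We use descending induction on $i$, starting from Lemma 3.2(2) for $i=k$.

Suppose that $d_i=*$ or $g<Pd_i$. Then the gap lies below $p^{i+1}_0$; in the first case this uses $g<L-1$. It therefore contains no letter of a later copy, and it is empty, as required.

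In the remaining case, (2) shows that the elements of $B_{i+1}$ in the gap are the letters of $G_{g-Pd_i}$ in copy $i+1$. By the observation, all its other elements lie in odd gaps of copy $i+1$. The odd gap with lower endpoint $q^{i+1}_h$ is contained in our gap if $q_h\in G_{g-Pd_i}$, and is disjoint from it otherwise. This gives the recursion (4).

A total order on the whole cluster is now obtained from the unique order on $B_k$ by inserting each $v^i$ between $q^i_s$ and $q^i_{s+1}$. There is no other condition, since $v^i$ belongs only to copy $i$, where these two letters are its neighbours. The $k$ intervals are pairwise disjoint, because

$$q^i_{s+1}\leqslant q^i_L\leqslant p^{i+1}_L<q^{i+1}_s.$$

The insertions are thus independent, and $v^i$ has $1+F(s;d_i,\dots,d_{k-1})$ available places. The factor for $i=k$ is $1$. ∎

## 4. Description of the counterexamples

### 4.1. An explicit pair

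Take $P=4$, $L=24$, $s=21$ and any $e\geqslant 0$, so that $m=51+e$. We specify two orders by the following table. All sets $G_t$ which are not listed are empty.

| | $G_1$ | $G_7$ | $G_9$ | $G_{13}$ |
|---|---|---|---|---|
| $\pi$ | $q_0$ | $\varnothing$ | $q_1,q_2$ | $q_3,q_4$ |
| $\tau$ | $q_0$ | $q_1,q_2$ | $q_3,q_4$ | $q_5,q_6$ |

The remaining letters $q_h$ are placed above $p_{24},f_1,\dots,f_e$, and $v$ is placed between $q_{21}$ and $q_{22}$. Both orders are admissible. For $e=0$ their patterns are

$$\begin{aligned}
\pi={}&1\ 4\ 2\ 5\ 6\ 8\ 7\ 9\ 10\ 14\ 11\ 15\ 16\ 20\ 17\ 21\ 22\ 24\ 23\ 25\ 26\ 28\ 27\ 29\ 30\ \ 48\\
&3\ 13\ 12\ 18\ 19\ 32\ 31\ 33\ 34\ 36\ 35\ 37\ 38\ 40\ 39\ 41\ 42\ 44\ 43\ 45\ 46\ 49\ 47\ 50\ 51,\\[4pt]
\tau={}&1\ 4\ 2\ 5\ 6\ 8\ 7\ 9\ 12\ 16\ 13\ 17\ 18\ 22\ 19\ 23\ 24\ 26\ 25\ 27\ 28\ 30\ 29\ 31\ 32\ \ 48\\
&3\ 11\ 10\ 14\ 15\ 21\ 20\ 33\ 34\ 36\ 35\ 37\ 38\ 40\ 39\ 41\ 42\ 44\ 43\ 45\ 46\ 49\ 47\ 50\ 51.
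\end{aligned}$$

**Theorem 4.1.** *For every $e\geqslant 0$, the patterns $\pi$ and $\tau$ are strongly equivalent, but $\pi$ is not super-strongly equivalent to $\tau$ or to $\tau^R$.*

*Proof.* We evaluate (4). For both orders, the set $G_{21-4d}$ has two elements if $d\in\{2,3\}$, has one element if $d=5$, and is empty otherwise. For both orders we also have the following.

- $F(3;\lambda)=0$ for all $\lambda$, since $G_3$ is empty.
- $F(1;\lambda)$ is $1$ if $\lambda$ begins with $0$, and is $0$ otherwise.
- $F(5;\lambda)$ is $1$ if $\lambda$ begins with $1$, and is $0$ otherwise, since $G_5$ is empty.

Put $\gamma(2)=\gamma(3)=3$, $\gamma(5)=2$, and $\gamma(d)=1$ for every other label. The $i$th factor in Proposition 3.3 is then $\gamma(d_i)$, with one exception for each pattern. For $\pi$ it is $4$ instead of $3$ when $(d_i,d_{i+1})=(3,0)$. For $\tau$ it is $4$ instead of $3$ when $(d_i,d_{i+1})=(2,1)$. Hence, with $N_0(\lambda)=\prod_i\gamma(d_i)$,

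$$N_\pi(\lambda)=N_0(\lambda)\left(\tfrac43\right)^{\nu_{\{(3,0)\}}(\lambda)},\qquad N_\tau(\lambda)=N_0(\lambda)\left(\tfrac43\right)^{\nu_{\{(2,1)\}}(\lambda)}.$$

The sets $\{(3,0)\}$ and $\{(2,1)\}$ are separated, the two words have the same total shift, and $\gamma(3)\gamma(0)=\gamma(2)\gamma(1)$. By Lemma 2.2, the patterns are strongly equivalent.

On the other hand, using (1),

$$N_\pi(3,0)=4,\qquad N_\tau(3,0)=3,\qquad N_{\tau^R}(3,0)=N_\tau(0,3)=3.$$

The second assertion now follows from Lemma 2.1(3). ∎

For $e=0$, this says that four permutations in $S_{115}$ contain $\pi$ at the positions $1$, $39$ and $65$, whereas three contain $\tau$ there and three contain $\tau^R$ there.

### 4.2. Main theorem

Fix $K\geqslant 3$, $r\geqslant 2$ and $e\geqslant 0$, and put

$$P=2K+4,\qquad L=P(2r+3),\qquad m=(4K+8)(2r+3)+3+e.$$

Write the odd integers between $0$ and $L$ as

$$\langle i,a\rangle=Pi+2a+1,\qquad 0\leqslant i\leqslant 2r+2,\quad 0\leqslant a\leqslant K+1.$$

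Subtracting $Pd$, as in (4), changes only the coordinate $i$. We will use the coordinate $a$ to count the steps of the recursion.

Let $J\subseteq[r]$. For $i\in[r]$, put $a_i=K$ if $i\in J$ and $a_i=K+1$ otherwise. Define

$$\psi_J\langle i,a\rangle=\begin{cases}
\langle 0,0\rangle & i=0,\ a\leqslant K,\\
\langle 0,K\rangle & i=0,\ a=K+1,\\
\langle i,0\rangle & i\in[r],\ a<a_i,\\
\langle i,K-1\rangle & i\in[r],\ a=a_i,\\
\langle i+1,0\rangle & i\in[r],\ a>a_i,\\
\langle r+1,\max(a-1,0)\rangle & i=r+1,\ a\leqslant K-1,\\
\infty & \text{otherwise.}
\end{cases}$$

We build an order from $\psi_J$ as follows.

- Place $q_0$ between $p_1$ and $p_2$.
- For odd $g$ with $t=\psi_J(g)$ finite, place $q_g$ and $q_{g+1}$ between $p_t$ and $p_{t+1}$.
- Place the remaining letters $q_h$ above $p_L,f_1,\dots,f_e$.
- Place $v$ between $q_s$ and $q_{s+1}$, where $s=\langle 2r+2,1\rangle$.

Since $\psi_J$ is weakly increasing, this can be done with $q_0<\dots<q_L$. The result is an admissible order. Denote its pattern by $\pi_J$, and write $N_J$ for $N_{\pi_J}$.

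For $j\in[r]$, consider the type with $K$ letters

$$w_j=(r+1,\ \underbrace{0,\dots,0}_{K-3},\ r+1-j,\ j),$$

and let $W_J=\{w_j:j\in J\}$.

**Lemma 4.2.** *For the pattern $\pi_J$, we have $F(s;\lambda)=2K$ if $\lambda$ begins with an element of $W_J$. Otherwise $F(s;\lambda)=2h$, where $h\leqslant K-1$ is the largest integer such that $\lambda$ and some $w_j$, $j\in[r]$, have a common prefix of length $h$.*

*Proof.* By the definition of $\psi_J$, the non-empty sets $G_{\langle i,a\rangle}$ with $a\geqslant 1$ are those in the following table. Each consists of a single pair $q_g,q_{g+1}$.

| $t$ | the odd $g$ with $G_t=\{q_g,q_{g+1}\}$ |
|---|---|
| $\langle r+1,a\rangle$, for $1\leqslant a\leqslant K-2$ | $\langle r+1,a+1\rangle$ |
| $\langle j,K-1\rangle$, for $j\in[r]$ | $\langle j,a_j\rangle$ |
| $\langle 0,K\rangle$ | $\langle 0,K+1\rangle$ |

The recursion (4) starts at $s=\langle 2r+2,1\rangle$ and never decreases the second coordinate, so it meets only these sets or empty ones. Each letter of $\lambda$ therefore either stops the recursion, or contributes $2$ and leads to one new index.

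For the recursion to continue, the first letter must be $r+1$, and it leads to $\langle r+1,2\rangle$. The next $K-3$ letters must be $0$, and they lead to $\langle r+1,K-1\rangle$. The next letter must be $r+1-j$ for some $j\in[r]$, and it leads to $\langle j,a_j\rangle$.

All sets $G_{\langle i,K+1\rangle}$ are empty, so if $j\notin J$ there is no further contribution. If $j\in J$, there is a further contribution exactly when the next letter is $j$. That letter leads to $\langle 0,K+1\rangle$, where the recursion ends. ∎

**Theorem 4.3.** *Let $J,J'\subseteq[r]$.*

1. *If $|J|=|J'|$, then $\pi_J$ and $\pi_{J'}$ are strongly equivalent.*
2. *The patterns $\pi_J$ and $\pi_{J'}$ have the same numbers $b_{n,S}$ whenever $|S|\leqslant K$.*
3. *The pattern $\pi_J$ is super-strongly equivalent to $\pi_{J'}$ only if $J=J'$, and it is never super-strongly equivalent to $\pi_{J'}^R$.*

*Proof.* Proposition 3.3 and Lemma 4.2 give

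$$N_J(\lambda)=N_\varnothing(\lambda)\left(\frac{2K+1}{2K-1}\right)^{\nu_{W_J}(\lambda)}.\tag{5}$$

For (1), we check the hypotheses of Lemma 2.2. All the words $w_j$ have length $K$ and sum of letters $2r+2$, so they have the same total shift. Each contains $r+1$ as its first letter and nowhere else, so every $W_J$ is separated.

It remains to see that $N_\varnothing$ does not change when a factor $w_j$ is replaced by $w_{j'}$. We compare the terms of the product in Proposition 3.3.

- The term at the first letter of the replaced factor is $2K-1$ in both words.
- The terms at its other letters are $1$, since these letters differ from $r+1$.
- The terms to its right depend only on letters to its right.
- A term to its left is determined by a common prefix with some $w_i$. This prefix cannot include the initial letter $r+1$ of the replaced factor, so the term is unchanged.

Lemma 2.2, applied to any bijection $W_J\to W_{J'}$, now proves (1).

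A type with fewer than $K$ letters has no factor $w_j$. Thus (2) follows from (5) and Lemma 2.1(2).

For (3), note that $N_J(w_j)$ equals $2K+1$ if $j\in J$ and $2K-1$ otherwise. Hence $N_J$ determines $J$. Finally, let $(r+1,d)$ be the prefix of $w_1$ of length two. For all $J$ and $J'$,

$$N_J(r+1,d)=5,\qquad N_{\pi_{J'}^R}(r+1,d)=N_{J'}(d,r+1)=3.$$

Both assertions now follow from Lemma 2.1(3). ∎

The theorem of the introduction follows from Theorem 4.1 and from Theorem 4.3, applied to the subsets $J$ of size $\lfloor r/2\rfloor$. Complements need no separate treatment, since complementation preserves each super-strong class.

## 5. An application

Let $(X_i)_{i\in\mathbb Z}$ be independent random variables, uniform on $[0,1]$. For $\pi\in S_m$, let $Y^\pi_i$ be the indicator of the event that $X_i\cdots X_{i+m-1}$ is order isomorphic to $\pi$. The law of the stationary process $Y^\pi$ is not determined by its partial sums together with its marginals of any fixed order.

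**Corollary 5.1.** *Fix $K\geqslant 3$. There is a constant $C>1$ such that, for all large $m$, there are at least $C^m$ patterns of length $m$ with the following properties.*

1. *For every $n$, the law of $Y^\pi_1+\dots+Y^\pi_n$ does not depend on the pattern.*
2. *For any indices $i_1,\dots,i_K$, the joint law of $Y^\pi_{i_1},\dots,Y^\pi_{i_K}$ does not depend on the pattern.*
3. *The processes $Y^\pi$ have pairwise distinct laws, even up to time reversal.*

*Proof.* Take the largest $r$ with $(4K+8)(2r+3)+3\leqslant m$, and take the patterns $\pi_J$ with $|J|=\lfloor r/2\rfloor$. There are at least $2^r/(r+1)$ of them, so any $C$ with $1<C<2^{1/(8K+16)}$ will do.

Assertion (1) is a restatement of strong equivalence. For $S\subseteq[n-m+1]$, the probability that $Y^\pi_i=1$ for all $i\in S$ is $b^\pi_{n,S}/n!$. Thus (2) follows from Theorem 4.3(2), by stationarity and inclusion–exclusion. Finally, the law of $Y^\pi$ determines all the numbers $a^\pi_{n,S}$, and the time reversal of $Y^\pi$ has the law of $Y^{\pi^R}$. Hence (3) follows from Theorem 4.3(3). ∎

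We do not claim that $51$ is the least length of a counterexample, or that the exponential rate above is optimal.
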